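\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ch}{\mathsf{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\agr}{agr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Flags of polytopes with ridges of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
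\maketitle

\begin{abstract}
We prove that a convex $d$-polytope whose ridges have bounded vertex degrees has at most linearly many complete flags in its number of faces.
This answers a question of B\'ar\'any for these polytopes; the general case remains open.
The facets, ridges and vertex figures may be arbitrarily large, and the degree bound is only needed along a fixed proportion of the flags.
We also determine which individual face numbers control the number of flags.
The proof rests on two results of independent interest.
The first is a Gr\"unbaum--Kalai--Sarkaria inequality for cells of arbitrary shape:
in a cell complex that embeds topologically in $\R^{2k}$, the number of $k$-cells of bounded size is at most linear in the number of $(k-1)$-cells.
The second extends a case of the topological Hall theorem from Boolean lattices to all face lattices.
\end{abstract}

\section{Introduction}
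The combinatorial size of a convex polytope can be measured by counting its faces, or by counting the simplices in its barycentric subdivision.
For a $d$-polytope $P$ with $f_k(P)$ faces of dimension $k$, the first count is
\[
N(P) := f_0(P)+f_1(P)+\ldots+f_{d-1}(P).
\]
The second is the number $\Phi(P)$ of \emph{flags}, i.e.\ of chains of faces $F_0\subset F_1\subset\ldots\subset F_{d-1}$ with $\dim F_i=i$.
Clearly $N(P)\le d\,\Phi(P)$.
B\'ar\'any asked whether the two counts are equivalent in fixed dimension~\cite{KalaiBarany}: is there a constant $c_d$ such that
\begin{equation}\label{eq:barany}
\Phi(P)\le c_d\, N(P)
\end{equation}
holds for all $d$-polytopes $P$?

A linear bound is immediate if the facets of $P$ have bounded size, or if its vertex figures do.
This covers simplicial and simple polytopes.
For $d\le 4$ it follows from Euler's formula.
Bondarenko and Poliakova~\cite{BP} proved that $\Phi(P)\le c_d N(P)^4$ for all polytopes.
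They remark that their method can be pushed to the exponent $2$, and they obtain the exponent $4/3$ for $d=5$.
In this article we prove a linear bound in all dimensions, under a local hypothesis which restricts neither the size of the facets nor that of the vertex figures.

\paragraph{\textbf{Flags and faces.}}
A \emph{ridge} of $P$ is a face of dimension $d-2$.
We define the \emph{degree} of a flag $F_0\subset\ldots\subset F_{d-1}$ to be the number of edges of the ridge $F_{d-2}$ at the vertex $F_0$.
Our main result is the following (for a proof, see Section~\ref{sec:flags}).

\begin{theorem}\label{thm:main}
For all integers $d\ge 3$, $M\ge 1$ and all $\varepsilon>0$ there is a constant $c=c(d,M,\varepsilon)$ with the following property.
If at least $\varepsilon\,\Phi(P)$ flags of a convex $d$-polytope $P$ have degree at most $M$, then
\[
\Phi(P)\le c\, f_k(P)\qquad\text{for every $k$ with } d-3\le 2k\le d+1.
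\]
In particular, $\Phi(P)\le c\,N(P)$.
\end{theorem}

The conclusion is invariant under polarity, so it suffices that either $P$ or its polar satisfies the hypothesis.
The range of $k$ is optimal.
Indeed, in a cyclic $d$-polytope with $n$ vertices and in its polar, all flags have degree $d-2$.
The cyclic polytope has $\Theta(n^{\lfloor d/2\rfloor})$ flags and at most $n^{k+1}$ faces of dimension $k$.
This rules out $2k<d-3$, and the polar rules out $2k>d+1$.

\begin{example}\label{ex:projections}
Let $Q$ be a product of any number of polytopes whose vertex degrees are at most $M$, for instance of antiprisms over arbitrary polygons.
Let $P$ be the image of $Q$ under a generic linear map onto $\R^d$.
Every proper face of $P$ is affinely isomorphic to a face of $Q$.
Hence all flags of $P$ have degree at most $dM$, and $P$ satisfies~\eqref{eq:barany} with a constant depending only on $d$ and $M$.
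In other words, the linear bound holds for Minkowski sums of generic linear images of such polytopes, whatever the number and the sizes of the summands.
\hfill$\diamondsuit$
\end{example}

Nikulin~\cite{Nikulin} showed that every simple polytope of dimension at least $2k-1$ has a $k$-face whose size is bounded in terms of $k$.
Unavoidable small faces of general polytopes were studied by Kalai~\cite{Kalai90}, and recently in~\cite{DFGLZ}.
Theorem~\ref{thm:main} extends Nikulin's range of dimensions to our class of polytopes.

\begin{corollary}\label{cor:smallFace}
Let $P$ and $c$ be as in Theorem~\ref{thm:main}.
If $d\ge 2k-1$, then $P$ has a $k$-face with at most $c$ vertices.
\end{corollary}

A product of $k-1$ large polygons shows that this fails for $d=2k-2$.

\paragraph{\textbf{Embeddable cell complexes.}}
A simple planar graph has at most three times as many edges as vertices.
Gr\"unbaum~\cite{Grunbaum}, Kalai and Sarkaria conjectured a similar linear bound $f_k\le C_k f_{k-1}$ for simplicial complexes that embed in $\R^{2k}$.
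Adiprasito~\cite{Adiprasito} proved it for piecewise linear embeddings, by means of a Lefschetz theorem for face rings.
Kalai~\cite{KalaiBlog} suggested that the bound should also hold for polyhedral and more general complexes.

By a \emph{cell complex} we mean a finite regular CW complex in which any two closed cells are disjoint or intersect in a closed cell.
Every complex of convex polytopes is a cell complex.
We prove the following in Section~\ref{sec:embed} (see Theorem~\ref{thm:relative}).

\begin{theorem}\label{thm:GKS}
For all integers $k,M\ge 1$ there is a constant $C$ such that every cell complex $K$ with a topological embedding into the sphere $S^{2k}$ has at most $C f_{k-1}(K)$ cells of dimension $k$ with at most $M$ vertices.
\end{theorem}

This does not follow from the simplicial case by triangulating, because a triangulation adds new $(k-1)$-faces inside every non-simplicial $k$-cell.
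Our proof does not use face rings.
We consider the matrix of linking numbers between the boundaries of the cells.
An embedding forces this matrix to have the form $\lambda+\lambda^{\top}$ on disjoint pairs of cells, where $\lambda$ has small rank, and we show that no such $\lambda$ exists.

\paragraph{\textbf{A Hall theorem for face lattices.}}
To prove Theorem~\ref{thm:main} we have to find many faces $F$ for which both $F$ and the quotient $P/F$ are small.
A relative version of Theorem~\ref{thm:GKS} shows that, in most intervals between a vertex and a ridge, the faces with either one of these properties form a highly connected set.
The next result says that two such sets must meet.

Let $L$ be the face lattice of a polytope, with least element $\hat0$ of rank $0$ and greatest element $\hat1$ of rank $r$.
We write $\cork x:=r-\rk x$.
A subset $X\subset L$ is \emph{convex} if it contains the interval between any two of its comparable elements.
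It then spans a chain complex $\Ch(X)$ over $\FF$, graded by rank, in which the boundary of an element is the sum of the elements of $X$ that it covers.
We denote the homology of this complex by $H_j(X)$.

\begin{theorem}\label{thm:hall}
Let $D\subset L$ be a non-empty down-set and $U\subset L$ a non-empty up-set. Assume that
\begin{itemize}
\item[\rm(D)] $H_j(D\cap[\hat0,y])=0$ for all $y\in L$ and all $j<\frac12\rk y$,
\item[\rm(U)] $H_{r-j}(U\cap[x,\hat1])=0$ for all $x\in L$ and all $j<\frac12(\cork x-1)$.
\end{itemize}
Then $D\cap U\neq\emptyset$.
\end{theorem}

For a Boolean lattice this is a special case of the topological Hall theorem of Aharoni and Haxell~\cite{AH}, in the homological form due to Meshulam~\cite{Meshulam}; see also~\cite{AB}.
That derivation uses complements of subsets.
In Section~\ref{sec:hall} we replace the complement of a face by the complex of all faces disjoint from it.

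\begin{example}
Let $L$ be the lattice of subsets of a finite set, and fix two matchings on this set.
Let $D$ consist of the subsets that contain no edge of the first matching, and $U$ of the subsets that meet every edge of the second.
Here Theorem~\ref{thm:hall} reflects the fact that a union of two matchings is bipartite.
\hfill$\diamondsuit$
\end{example}

We do not settle B\'ar\'any's question in general.
For instance, the join of four $n$-gons satisfies~\eqref{eq:barany}, but all flags of this polytope and of its polar have degree at least $n$.
Likewise, we prove Kalai's extension only for cells of bounded size.
This leaves two problems.

\begin{problem}
Can the constant in Theorem~\ref{thm:main} be chosen independently of $M$?
By Proposition~\ref{prop:middle}, this is equivalent to~\eqref{eq:barany}.
\end{problem}

\begin{problem}
Can the constant in Theorem~\ref{thm:GKS} be chosen independently of $M$?
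\end{problem}

\section{Embeddable cell complexes}\label{sec:embed}
From now on, all matrices, chains and homology groups have coefficients in $\FF$.
Cells are closed and non-empty, and $|A|$ denotes the number of cells of a cell complex $A$.
The cells of a cell complex are determined by their vertex sets.
The goal of this section is the following relative version of Theorem~\ref{thm:GKS}, in which the cells may have any dimension.

\begin{theorem}\label{thm:relative}
For all integers $k,M\ge1$ there is a constant $C(k,M)$ with the following property.
Let $K$ be a cell complex that embeds into $S^{2k}$, let $A\subset K$ be a subcomplex, and let $\cF$ be a set of cells of $K$ with at most $M$ vertices each.
Assume that $F\cap F'\subset A$ for all distinct $F,F'\in\cF$, and that $\tilde H_{k-1}(A\cap F)\neq0$ for all $F\in\cF$.
Then $|\cF|\le C(k,M)\,|A|$.
\end{theorem}

We begin with a lemma on ranks of matrices.
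Let $\cT$ be a family of subsets of a finite set $V$, each with at most $p$ elements, and let $\mu$ be a $\cT\times\cT$ matrix.
For $S\subset V$ we write $\mu[S]$ for the submatrix with rows $\tau\subset S$ and columns $\tau'\subset V\setminus S$.
For $p=1$, the lemma is close to the comparison of essential rank and disjoint rank in~\cite[Section~4]{Karam}.
The change of variables in its proof is that of the sampling lemma of G\"artner and Welzl~\cite{GW}.

\begin{lemma}\label{lem:completion}
Let $0<\delta<1$, and let $S$ contain each element of $V$ independently with probability $\delta$.
There is a matrix $\nu$ with $\nu(\tau,\tau')=\mu(\tau,\tau')$ whenever $\tau\cap\tau'=\emptyset$, such that
\[
\rank\nu\ \le\ p\,\delta\,|\cT|+(2/\delta)^p\;\mathbb{E}\rank\mu[S].
\]
\end{lemma}

\begin{proof}
We first fix $S$.
For $R\subset V\setminus S$, let $h(R,S)$ be the dimension of the row space of $\mu[S\cup R]$ modulo the span of its rows $\tau\not\supset R$.
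We choose a set $B_R$ of $h(R,S)$ rows that form a basis of this quotient.

Every row $\tau$ of $\mu$ agrees, on the columns disjoint from $S\cup\tau$, with a sum of rows from $\bigcup_R B_R$.
This follows by induction on the size of $R=\tau\setminus S$.
Indeed, on these columns the row $\tau$ is a sum of rows from $B_R$ and of rows $\tau''$ with $\tau''\setminus S\subsetneq R$.
For each such $\tau''$, the induction hypothesis holds on a set of columns that includes the present one.

We define the row $\tau$ of $\nu$ to be this sum of rows on all columns disjoint from $S$, and to be the row $\tau$ of $\mu$ on the other columns.
Then $\nu$ agrees with $\mu$ on disjoint pairs, and
\begin{equation}\label{eq:rankNu}
\rank\nu\le |\{\tau'\in\cT:\tau'\cap S\ne\emptyset\}|+\sum_{R\subset V\setminus S}h(R,S).
\end{equation}

It remains to bound the expectation of the right hand side.
The first term contributes at most $p\delta|\cT|$.
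In the second term only sets $R$ with $|R|\le p$ contribute.
For these, the probability of the outcome $S$ is at most $\delta^{-p}$ times that of the outcome $S\cup R$.
Hence
\[
\mathbb{E}\sum_{R\subset V\setminus S}h(R,S)\ \le\ \delta^{-p}\;\mathbb{E}\sum_{R\subset S}h(R,S\setminus R).
\]
Now fix a set of rows that is a basis of the row space of $\mu[S]$.
The number $h(R,S\setminus R)$ is at most the number of basis rows that contain $R$.
Every row contains at most $2^p$ sets $R$, so the last sum is at most $2^p\rank\mu[S]$.
\end{proof}

Next we consider a set of tuples $\cT\subset V_1\times\ldots\times V_p$, where the $V_i$ are disjoint finite sets.
For $\tau,\tau'\in\cT$ we put
\[
\agr(\tau,\tau'):=\{i\in[p]:\tau_i=\tau'_i\},
\]
and for $x\subset[p]$ we put $\tau|_x:=\{\tau_i:i\in x\}$.
We call $\tau$ and $\tau'$ \emph{disjoint} if $\agr(\tau,\tau')=\emptyset$.

\begin{corollary}\label{cor:extraction}
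Let $x\subset[p]$ and $0<\delta<1$, and let $\mu$ be a $\cT\times\cT$ matrix that vanishes on all pairs with $\agr\subsetneq x$.
There is a matrix $\nu$ that vanishes unless $\agr\supset x$, agrees with $\mu$ on all pairs with $\agr=x$, and satisfies
$\rank\nu\le p\delta|\cT|+(2/\delta)^p\rank\mu$.
\end{corollary}

\begin{proof}
We partition $\cT$ into classes according to $\tau|_x$, and we regard each tuple as the subset $\tau|_{[p]\setminus x}$ of $V:=\bigcup_{i\notin x}V_i$.
For any $S\subset V$, a row and a column of $\mu[S]$ satisfy $\agr\subset x$.
Their entry therefore vanishes unless they lie in the same class.
So $\mu[S]$ is block diagonal, and the ranks of its blocks add up to at most $\rank\mu$.
We apply Lemma~\ref{lem:completion} to each class and let $\nu$ be the direct sum of the resulting matrices.
\end{proof}

We now fix $p$ and a simplicial complex $\Gamma$ on $[p]$, with $\emptyset\in\Gamma$.
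We call a sequence of sets $\cT=\cT^{(n)}$ of $p$-tuples \emph{$\Gamma$-crowded} if
\begin{enumerate}
\item $\agr(\tau,\tau')\in\Gamma$ for all distinct $\tau,\tau'\in\cT$, and
\item for each $x\in\Gamma$, the number of different sets $\tau|_x$ is $o(|\cT|)$ as $n\to\infty$.
\end{enumerate}
The sets $V_i$ and all matrices depend on $n$, which we suppress.
A sequence of $\cT\times\cT$ matrices is \emph{thin} if its rank is $o(|\cT|)$.
Letting $\delta$ tend to zero slowly, we see that the matrix $\nu$ in Corollary~\ref{cor:extraction} can be chosen thin whenever $\mu$ is thin.

For $x\subset[p]$, let $\cM_x$ be the vector space of thin sequences of matrices that vanish unless $\agr\supset x$.
Since $\cM_y\subset\cM_x$ for $y\supset x$, we obtain a chain complex
\[
\cM_j:=\bigoplus_{|x|=j}\cM_x,\qquad (\partial\mu)_x:=\sum_{i\notin x}\mu_{x\cup\{i\}}.
\]

\begin{proposition}\label{prop:exact}
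The complex $\cM_\bullet$ is exact in all degrees $j\ge1$.
Every element of $\cM_0$ that vanishes on all disjoint pairs is a boundary.
\end{proposition}

\begin{proof}
For each $y\subset [p]$ we choose a complement $G_y$ in $\cM_y$ of the subspace of those elements that vanish on all pairs with $\agr=y$.
We claim that
\begin{equation}\label{eq:split}
\cM_x=\bigoplus_{y\supset x}G_y.
\end{equation}
Given $\mu\in\cM_x$, we go through the sets $y\supset x$ in order of increasing size.
When we reach $y$, the current matrix vanishes on all pairs with $\agr\subsetneq y$.
By Corollary~\ref{cor:extraction}, it agrees on the pairs with $\agr=y$ with an element of $\cM_y$, and hence with an element of $G_y$.
We subtract this element, which only changes entries with $\agr\supset y$.
In the end the zero matrix remains, so the spaces $G_y$ span $\cM_x$.
If $\sum_y g_y=0$ with $g_y\in G_y$, and if $y$ is minimal with $g_y\neq0$, then $g_y$ vanishes on the pairs with $\agr=y$, a contradiction.
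This proves~\eqref{eq:split}.

Thus $\cM_\bullet$ is the direct sum, over all $y$, of the tensor product of $G_y$ with the augmented chain complex of the simplex on $y$.
All summands with $y\ne\emptyset$ are exact.
Finally, an element of $\cM_0$ that vanishes on disjoint pairs has no component in $G_\emptyset$.
\end{proof}

We turn to linking numbers.
We order $V_1\cup\ldots\cup V_p$ linearly such that $V_1<V_2<\ldots<V_p$.
For disjoint $k$-sets $\rho=\{\rho_1<\ldots<\rho_k\}$ and $\rho'=\{\rho'_1<\ldots<\rho'_k\}$, we put $\alpha(\rho,\rho'):=1$ if
$\rho_1<\rho'_1<\ldots<\rho_k<\rho'_k$, and $\alpha(\rho,\rho'):=0$ otherwise.
Let $z$ be a reduced $(k-1)$-cycle of $\Gamma$, viewed as a set of $k$-subsets of $[p]$.
For disjoint tuples we define
\begin{equation}\label{eq:linking}
\ell(\tau,\tau'):=\sum_{x,x'\in z}\alpha(\tau|_x,\tau'|_{x'}).
\end{equation}
For any two tuples, let $s_i(\tau,\tau')\in\FF$ be the indicator of $\tau_i<\tau'_i$, and let $e_i(\tau,\tau')$ be the indicator of $\tau_i=\tau'_i$.
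We abbreviate $s^x:=\prod_{i\in x}s_i$ and $e^x:=\prod_{i\in x}e_i$.
We recall that two disjoint $j$-simplices with vertices on the moment curve in $\R^{2j}$ cross if and only if their vertices alternate.

\begin{lemma}\label{lem:polynomial}
There is a multilinear polynomial $Q\in\FF[s_1,\ldots,s_p]$, depending only on $z$, such that $\ell=Q(s)$ on all disjoint pairs. It has the following properties:
\begin{enumerate}
\item every monomial of $Q$ is of the form $s^y$ with $y\in\Gamma$ and $|y|\le k$;
\item the part of $Q$ of degree $k$ is $\sum_{x\in z}s^x$;
\item $Q(s_1+1,\ldots,s_p+1)=Q(s_1,\ldots,s_p)$. In particular, $\ell$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
A comparison between elements of two different sets $V_i$ does not depend on the tuples.
Hence each summand in~\eqref{eq:linking} is either zero or a product of factors $s_i$ or $1+s_i$ with distinct indices $i\in x\cap x'$.
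For $x=x'$ it equals $s^x$.
This defines $Q$ and proves the first two properties.

Every $s\in\FF^p$ is realized by two disjoint tuples $\tau,\tau'$ in a suitable ordered set.
We place their entries on the moment curve in $\R^{2k-2}$.
Then $\ell(\tau,\tau')+\ell(\tau',\tau)$ is the number of crossings of two $(k-1)$-cycles in general position, which is even.
(For $k=1$ this number is $|z|^2$.)
A multilinear polynomial over $\FF$ is determined by its values, so the third property follows.
\end{proof}

\begin{proposition}\label{prop:noHalf}
Let $\cT$ be $\Gamma$-crowded, and assume that there is a thin $\lambda$ with $\ell=\lambda+\lambda^\top$ on all disjoint pairs.
Then $z$ is a boundary in $\Gamma$.
\end{proposition}

\begin{proof}
We write $\Sigma\mu:=\mu+\mu^\top$.
This operator acts on $\cM_\bullet$, commutes with $\partial$, and satisfies $\Sigma^2=0$.
We first extend $\ell$ to an element $b\in\bigoplus_j\cM_j$ with $\partial b=\Sigma b$.

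For $y\subset[p]$, let $Q_y$ be the mixed partial derivative of $Q$ with respect to the variables $s_i$, $i\in y$.
Let $u_y$ be the matrix with entries $e^y\,Q_y(s)$.
Each of its monomials depends only on $\tau|_w$ and $\tau'|_w$ for some $w\in\Gamma$, so it is thin.
Hence $u_y\in\cM_y$.
Transposition fixes $e_i$ and replaces $s_i$ by $1+s_i+e_i$.
The polynomial $Q_y$ inherits the third property in Lemma~\ref{lem:polynomial}, so Taylor's formula gives
$u_y^\top=e^yQ_y(s+e)=\sum_{w\supset y}u_w$. In other words,
\begin{equation}\label{eq:SigmaU}
\Sigma u_y=\sum_{w\supsetneq y}u_w.
\end{equation}

Next we define inhomogeneous chains $\gamma_w$ in the augmented chain complex of the simplex on $w\subset[p]$.
We let $\gamma_\emptyset$ be the empty simplex, and for $w\neq\emptyset$ we choose $\gamma_w$ inductively such that
\begin{equation}\label{eq:gamma}
\partial\gamma_w=\sum_{y\subsetneq w}\gamma_y.
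\end{equation}
This is possible because the right hand side is a cycle: its boundary contains each $\gamma_v$ with $v\subsetneq w$ exactly $2^{|w|-|v|}-2$ times.
Comparing the simplices with $|w|-1$ vertices in~\eqref{eq:gamma}, we see by induction that $w$ has coefficient $1$ in $\gamma_w$.
We now put
\[
b_x:=\sum_{w\supset x}\gamma_w(x)\,u_w\in\cM_x,
\]
where $\gamma_w(x)$ is the coefficient of $x$ in $\gamma_w$, and we let $b_j:=(b_x)_{|x|=j}\in\cM_j$.
By~\eqref{eq:SigmaU} and~\eqref{eq:gamma} we have $\partial b_{j+1}=\Sigma b_j$ for all $j\ge0$.
On disjoint pairs, all $u_w$ with $w\neq\emptyset$ vanish, so $b_\emptyset=\ell$ there.
For $|x|=k$ we have $b_x=u_x$.
All diagonal entries of this matrix equal the coefficient of $x$ in $z$.

Now we construct elements $\mu_j\in\cM_j$ with $\mu_0=\lambda$ and
\begin{equation}\label{eq:zigzag}
b_j+\Sigma\mu_j=\partial\mu_{j+1}\qquad\text{for all } j\ge0.
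\end{equation}
By assumption, $b_0+\Sigma\mu_0$ vanishes on disjoint pairs, so $\mu_1$ exists by Proposition~\ref{prop:exact}.
If~\eqref{eq:zigzag} holds for some $j$, then
\[
\partial(b_{j+1}+\Sigma\mu_{j+1})=\Sigma b_j+\Sigma(b_j+\Sigma\mu_j)=0,
\]
and Proposition~\ref{prop:exact} provides $\mu_{j+2}$.

Finally, we take the diagonal entry at $\tau$ in~\eqref{eq:zigzag} for $j=k$.
Matrices in the image of $\Sigma$ have zero diagonal, so we obtain an equation of simplicial chains on $[p]$:
\[
z=\partial\Big(\sum_{|x|=k+1}\mu_x(\tau,\tau)\,x\Big),
\]
where the $\mu_x$ are the components of $\mu_{k+1}$.
If $x\notin\Gamma$, no two distinct tuples agree on $x$.
Then $\mu_x$ is a thin diagonal matrix, so it has only $o(|\cT|)$ non-zero entries.
For large $n$ there is therefore a tuple $\tau$ with $\mu_x(\tau,\tau)=0$ for all $x\notin\Gamma$.
For this tuple, the equation exhibits $z$ as a boundary in $\Gamma$.
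\end{proof}

Our last tool is van Kampen's lemma~\cite{vK}; see also~\cite{FKT}.
Let $Y$ be a finite $k$-dimensional simplicial complex, and let $f,g:Y\to\R^{2k}$ be piecewise linear maps in general position.
For disjoint $k$-simplices $\sigma,\sigma'$, we denote by $\mathrm{cr}_f(\sigma,\sigma')$ the parity of the number of crossings of their images under $f$.
The lemma states that there is a bilinear form $\beta$, on pairs of a $(k-1)$-chain and a $k$-chain of $Y$, such that all disjoint $k$-simplices satisfy
\begin{equation}\label{eq:vanKampen}
\mathrm{cr}_f(\sigma,\sigma')+\mathrm{cr}_g(\sigma,\sigma')=\beta(\partial\sigma,\sigma')+\beta(\partial\sigma',\sigma).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:GKS} and~\ref{thm:relative}]
Theorem~\ref{thm:GKS} follows from Theorem~\ref{thm:relative}: we let $\cF$ be the set of $k$-cells with at most $M$ vertices and $A$ the union of their boundaries, so that $|A|\le 2^Mf_{k-1}(K)$.

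We assume that Theorem~\ref{thm:relative} fails, so there is a sequence of examples with $|\cF|/|A|\to\infty$.
No $F\in\cF$ lies in $A$, since $A\cap F$ is not acyclic.
Hence an interior point of $F$ lies in no other member of $\cF$.
After discarding one member, and replacing $K$ by the union of the others and $A$ by its intersection with this union, we may assume that $K\subset\R^{2k}$.

We list the vertices of each $F\in\cF$ as a tuple $\tau=(\tau_1,\ldots,\tau_p)$ and write $F=F_\tau$.
Let $\Gamma$ be the complex of all $x\subset[p]$ such that $\tau|_x$ lies in a cell of $A\cap F$.
By the nerve theorem~\cite[Thm.~10.6]{Bjorner}, applied to the cells of $A\cap F$ and to the simplices on their vertex sets, $\Gamma$ is homotopy equivalent to $A\cap F$.
There are boundedly many possibilities for $(p,\Gamma)$.
Passing to a constant fraction of $\cF$ and to a subsequence, we may assume that $p$ and $\Gamma$ are always the same.
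We then distribute the vertices of $K$ randomly into sets $V_1,\ldots,V_p$ and keep only the tuples in $V_1\times\ldots\times V_p$.
For some distribution, at least a fraction $p^{-p}$ of the tuples is kept.

The resulting sets $\cT$ are $\Gamma$-crowded.
Indeed, two distinct cells $F_\tau$ are disjoint or meet in a cell of $A$, and there are at most $2^M|A|$ sets $\tau|_x$ with $x\in\Gamma$.
We fix a reduced $(k-1)$-cycle $z$ of $\Gamma$ that is not a boundary.

For $\tau\in\cT$, we put $z_\tau:=\sum_{x\in z}\tau|_x$, and we let $c_\tau$ be the cone over $z_\tau$ with a new apex $a_\tau$.
Thus $\partial c_\tau=z_\tau$.
Let $Y$ be the simplicial complex generated by the simplices in all chains $c_\tau$.
We define two maps $Y\to\R^{2k}$.

For the map $f$, we place the vertices of $Y$ on the moment curve in the given order, followed by the apices, and extend linearly.
If $\tau,\tau'$ are disjoint and $a_\tau$ precedes $a_{\tau'}$, then the simplices $\rho\cup\{a_\tau\}$ and $\rho'\cup\{a_{\tau'}\}$ cross if and only if $\alpha(\rho,\rho')=1$.
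As $\ell$ is symmetric, we get $\mathrm{cr}_f(c_\tau,c_{\tau'})=\ell(\tau,\tau')$ for all disjoint pairs.

For the map $g$, we assign to each simplex of $Y$ containing $a_\tau$ the cell $F_\tau$, and to each other simplex the smallest cell containing its vertices.
This assignment preserves inclusions, so by the carrier lemma~\cite[Lem.~10.1]{Bjorner} there is a continuous map $Y\to K\subset\R^{2k}$ that sends the support of each $c_\tau$ into $F_\tau$.
Disjoint tuples have disjoint cells.
Hence a sufficiently close piecewise linear approximation $g$ in general position satisfies $\mathrm{cr}_g(c_\tau,c_{\tau'})=0$ for all disjoint pairs.

By~\eqref{eq:vanKampen}, the matrix $\lambda(\tau,\tau'):=\beta(z_\tau,c_{\tau'})$ satisfies $\ell=\lambda+\lambda^\top$ on all disjoint pairs.
It is thin, since the chains $z_\tau$ span a space of dimension at most $2^M|A|$.
This contradicts Proposition~\ref{prop:noHalf}.
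\end{proof}

\section{The Hall theorem}\label{sec:hall}
In this section we prove Theorem~\ref{thm:hall}.
We use only two properties of the lattice $L$.
Every interval of length two has exactly two middle elements, and the complex $\Ch([a,b])$ is acyclic for $a<b$, since it is the augmented chain complex of a polytope.

We write $L^{\mathrm{op}}$ for the opposite lattice.
A convex subset $X$ of $L$, viewed in $L^{\mathrm{op}}$, spans the dual complex of $\Ch(X)$, which has homology in the same ranks.
Every convex subset of a product of copies of $L$ and $L^{\mathrm{op}}$ spans a chain complex as well.
Its differential changes one coordinate at a time, lowering a coordinate in $L$ or raising a coordinate in $L^{\mathrm{op}}$.
Each set of tuples below is the intersection of a down-set and an up-set in such a product, and is therefore convex.
We filter these complexes in different ways.
If the successive quotients of a finite filtration have no homology in degree $j$, then neither does the complex.

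For $x,y\in L$ we put $K(x,y):=\{w\in L: w\ge y,\ w\wedge x=\hat0\}$.

\begin{lemma}\label{lem:antistar}
We have $H_j(K(x,y))=0$ for $j<\cork x$.
If $x\vee y\neq\hat1$, then $H_j(K(x,y))=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $E$ be the complex spanned by the pairs $(a,w)\in L^{\mathrm{op}}\times L$ with $a\le x\wedge w$ and $w\ge y$, where $(a,w)$ has degree $\rk w-\rk a$.
The pairs with $x\wedge w=\hat0$ span a subcomplex isomorphic to $\Ch(K(x,y))$.
We filter the quotient by $\rk w$.
The pieces are dual to the complexes $\Ch([\hat0,x\wedge w])$ with $x\wedge w\ne\hat0$, so the quotient is acyclic.
Thus $E$ has the same homology as $K(x,y)$.

Now we filter $E$ by $\rk a$.
The pieces are the complexes $\Ch([a\vee y,\hat1])$ for $a\le x$, with degrees lowered by $\rk a$.
Such a piece is acyclic unless $a\vee y=\hat1$.
In that case it is concentrated in degree $r-\rk a\ge\cork x$.
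\end{proof}

For $x\in L$ we denote by $D_x:=\{w\in D: w\wedge x=\hat0\}$ the set of faces in $D$ that are disjoint from $x$.

\begin{lemma}\label{lem:disjointFaces}
If $D$ satisfies {\rm(D)}, then $H_j(D_x)=0$ for $j<\frac12\cork x$.
\end{lemma}

\begin{proof}
Let $E$ be the complex spanned by the triples $(a,y,w)\in L\times L^{\mathrm{op}}\times L$ with
\[
a\in D,\qquad a\le y\le w,\qquad w\wedge x=\hat0,
\]
where $(a,y,w)$ has degree $\rk a-\rk y+\rk w$.
We consider the map
\[
\varphi:\Ch(D_x)\longrightarrow E,\qquad w\longmapsto\sum_{y\le w}(y,y,w).
\]
In the boundary of $\varphi(w)$, each triple $(a,y,w)$ in which $y$ covers $a$ appears twice, and the remaining terms add up to $\varphi(\partial w)$.
So $\varphi$ is a chain map.

We filter both complexes by $\rk w$.
The piece of $E$ that belongs to a fixed $w$ is filtered further by $\rk a$, with pieces dual to $\Ch([a,w])$.
These are acyclic unless $a=w$.
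Hence the piece of $E$ that belongs to $w$ is acyclic if $w\notin D$.
If $w\in D$, its homology is one-dimensional and is detected by the coefficient of $(w,w,w)$.
It follows that $\varphi$ induces an isomorphism in homology.

Now we filter $E$ by $\rk y$.
The pieces are the complexes $\Ch(D\cap[\hat0,y])\otimes\Ch(K(x,y))$, with degrees lowered by $\rk y$.
By Lemma~\ref{lem:antistar}, the second factor has homology only in ranks at least $\max(\rk y,\cork x)$.
Together with (D), this shows that the piece has homology only in degrees at least
\[
\tfrac12\rk y+\max(\rk y,\cork x)-\rk y\ \ge\ \tfrac12\cork x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
We assume for contradiction that $D\cap U=\emptyset$.
Let $E$ be the complex spanned by the triples $(u,x,w)\in L^{\mathrm{op}}\times L\times L$ with
\[
u\in U,\qquad x\le u,\qquad w\in D_x,
\]
where $(u,x,w)$ has degree $\cork u+\rk x+\rk w$.

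We first filter $E$ by $\cork u+\rk w$.
The piece that belongs to $u\in U$ and $w\in D$ is spanned by $\{x\le u: x\wedge w=\hat0\}$.
This is the set $K(w\wedge u,\hat0)$, formed in the lattice $[\hat0,u]$.
Since $u\notin D$, we have $w\wedge u\neq u$.
By Lemma~\ref{lem:antistar} all pieces are acyclic, and so is $E$.

The triples with $x\neq\hat1$ span a subcomplex $E'$.
The quotient $E/E'$ is spanned by the single triple $(\hat1,\hat1,\hat0)$, which has degree $r$.
As $E$ is acyclic, we get $H_{r-1}(E')\neq0$.

On the other hand, we may filter $E'$ by $\rk x$.
The piece that belongs to $x$ is the tensor product of the dual of $\Ch(U\cap[x,\hat1])$, graded by corank, with $\Ch(D_x)$, with degrees raised by $\rk x$.
By (U) and Lemma~\ref{lem:disjointFaces}, it has homology only in degrees at least
\[
\tfrac12(\cork x-1)+\tfrac12\cork x+\rk x=r-\tfrac12.
\]
Hence $H_{r-1}(E')=0$, a contradiction.
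\end{proof}

\section{Counting flags}\label{sec:flags}
We now combine Theorems~\ref{thm:hall} and~\ref{thm:relative}.
We first bound $\Phi(P)$ by the total number of faces, and pass to the middle dimensions afterwards.

For a non-empty proper face $F$ of $P$, let $\Phi^-(F)$ and $\Phi^+(F)$ be the numbers of maximal chains in the intervals $[\emptyset,F]$ and $[F,P]$ of the face lattice.
The face $F$ lies in exactly $\Phi^-(F)\,\Phi^+(F)$ flags.
The function $\Phi^-$ weakly increases under inclusion, and $\Phi^+$ weakly decreases.
Moreover, $F$ has at most $\Phi^-(F)$ vertices and lies in at most $\Phi^+(F)$ ridges.

\begin{theorem}\label{thm:total}
Under the hypothesis of Theorem~\ref{thm:main}, we have $\Phi(P)\le c\,N(P)$ for a constant $c$ that depends only on $d$, $M$ and $\varepsilon$.
\end{theorem}

\begin{proof}
We write $\Phi=\Phi(P)$ and may assume that $\varepsilon\le1$.
Let $\cP$ be the set of pairs $(v,R)$ of a ridge $R$ and a vertex $v$ of degree at most $M$ in $R$.
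For such a pair, every face in the interval $[v,R]$ is determined by its edges at $v$.
So this interval has at most $2^M$ elements and at most $M^d$ maximal chains.
As every ridge lies in two facets, we get
\begin{equation}\label{eq:manyPairs}
|\cP|\ge\frac{\varepsilon\,\Phi}{2M^d}.
\end{equation}

Let $C\ge1$ be an upper bound for the constants $C(k,2^M)$ in Theorem~\ref{thm:relative} with $k\le d$, and put
\[
\kappa:=16\,d^3\,2^M M^d\,C/\varepsilon.
\]
Each pair $(v,R)\in\cP$ gives rise to at most $2^{M+1}$ numbers $\Phi^\pm(F)$ with $F\in[v,R]$.
These meet at most half of the intervals $(2\kappa^i,2\kappa^{i+1}]$ with $0\le i<2^{M+2}$.
Hence there are a number $t=2\kappa^i$ with $i$ in this range and a subset $\cP'\subset\cP$ with $|\cP'|\ge\frac12|\cP|$ such that
\begin{equation}\label{eq:gap}
\Phi^-(F),\ \Phi^+(F)\notin(t,\kappa t]\qquad\text{for all $(v,R)\in\cP'$ and $F\in[v,R]$.}
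\end{equation}

For $(v,R)\in\cP'$ we consider the lattice $L=[v,R]$.
It is the face lattice of a vertex figure of $R$; its rank function is $\rk F=\dim F$, and its rank is $r=d-2$.
In $L$ we consider the sets
\[
D:=\{F\in L:\Phi^-(F)\le t\}\qquad\text{and}\qquad U:=\{F\in L:\Phi^+(F)\le t\}.
\]
Since $t\ge2$, the down-set $D$ contains $v$ and all edges in $L$, and the up-set $U$ contains $R$.
We show that most pairs satisfy the hypotheses of Theorem~\ref{thm:hall}.

\begin{claim}\label{claim:U}
Condition (U) fails for at most $d^3\,2^MC\,\Phi/\kappa$ pairs in $\cP'$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\diamondsuit$}
We fix a vertex $v$, a face $x\ge v$ and an integer $j$ with $0\le j<\frac12(m-1)$, where $m:=d-2-\dim x$.
In particular $m\ge2$.
Let $\mathcal R$ be the set of ridges $R\ge x$ such that $(v,R)\in\cP'$ and $H_{r-j}(U\cap[x,R])\ne0$.

Let $K$ be the boundary complex of the quotient polytope $P/x$.
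It is a sphere of dimension $m$.
Its cells are the faces $x<F<P$, where $F$ has dimension $\dim F-\dim x-1$ as a cell.
The cells with $\Phi^+(F)>\kappa t$ form a subcomplex $A$.

Let $R\in\mathcal R$.
As $\Ch([x,R])$ is acyclic, we have $x\notin U$ and
$H_{r-j-1}([x,R]\setminus U)\cong H_{r-j}(U\cap[x,R])\neq0$.
By~\eqref{eq:gap}, the complex $\Ch([x,R]\setminus U)$ is, up to a shift, the augmented chain complex of $A\cap R$.
Hence $\tilde H_{k-1}(A\cap R)\neq0$ for $k:=m-j-1$.
From $2j\le m-2$ we get $2k\ge m$, so $k\ge1$ and $K$ embeds into $S^{2k}$.

The cell $R$ has at most $2^M$ faces in $K$.
By~\eqref{eq:gap}, each of its faces outside of $A$ lies in at most $t$ ridges.
We can therefore greedily choose $\cF\subset\mathcal R$ with $|\cF|\ge|\mathcal R|/(2^Mt)$ such that any two members of $\cF$ intersect inside $A$.
Theorem~\ref{thm:relative} yields $|\mathcal R|\le 2^Mt\,C\,|A|$.

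We sum this inequality over all $v$, $x$ and $j$.
Each chain $v\le x<F$ with $\Phi^+(F)>\kappa t$ lies in more than $\kappa t$ flags, and each flag contains at most $d^2$ such chains.
There are at most $d$ values of $j$.
So the numbers $|A|$ add up to at most $d^3\Phi/(\kappa t)$.
\end{proof}

\begin{claim}\label{claim:D}
Condition (D) fails for at most $d^3\,2^MC\,\Phi/\kappa$ pairs in $\cP'$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\diamondsuit$}
We fix a ridge $R$, a face $y\le R$ and an integer $j$ with $0\le j<\frac12\dim y$.
Let $\mathcal V$ be the set of vertices $v\le y$ such that $(v,R)\in\cP'$ and $H_j(D\cap[v,y])\neq0$.
We may assume that $\mathcal V\neq\emptyset$.
As $\Ch([v,y])$ is acyclic, we then have $y\notin D$, and so $m:=\dim y-1\ge1$.

Let $K$ be the boundary complex of the polar of the polytope $y$.
It is a sphere of dimension $m$.
Its cells are the duals $F^*$ of the faces $\emptyset<F<y$, and $\dim F^*=m-\dim F$.
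The cells $F^*$ with $\Phi^-(F)>\kappa t$ form a subcomplex $A$.

For $v\in\mathcal V$ we have $H_{j+1}([v,y]\setminus D)\cong H_j(D\cap[v,y])\neq0$.
By~\eqref{eq:gap}, the complex $\Ch([v,y]\setminus D)$ is the augmented cochain complex of $A\cap v^*$, where rank $j+1$ corresponds to dimension $m-j-1$.
Hence $\tilde H_{k-1}(A\cap v^*)\neq0$ for $k:=m-j$.
From $2j\le m$ we get $2k\ge m$, so $k\ge1$ and $K$ embeds into $S^{2k}$.

The cell $v^*$ has at most $2^M$ faces.
If $F^*$ is one of them and lies outside of $A$, then $F$ has at most $t$ vertices.
As in Claim~\ref{claim:U}, Theorem~\ref{thm:relative} yields $|\mathcal V|\le2^Mt\,C\,|A|$.
Each chain $F<y\le R$ with $\Phi^-(F)>\kappa t$ lies in more than $\kappa t$ flags.
So the numbers $|A|$, summed over all $R$, $y$ and $j$, again add up to at most $d^3\Phi/(\kappa t)$.
\end{proof}

By~\eqref{eq:manyPairs} and the choice of $\kappa$, the two claims exclude at most $\varepsilon\Phi/(8M^d)\le\frac14|\cP|$ pairs.
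So at least $\frac14|\cP|$ pairs in $\cP'$ satisfy both (D) and (U).
For each of them, Theorem~\ref{thm:hall} provides a face $F\in[v,R]$ with $\Phi^-(F)\le t$ and $\Phi^+(F)\le t$.
Such a face has at most $t$ vertices and lies in at most $t$ ridges, so it arises from at most $t^2$ pairs.
We conclude that
\[
N(P)\ \ge\ \frac{|\cP|}{4t^2}\ \ge\ \frac{\varepsilon\,\Phi}{8M^d\,t^2}.
\]
Since $t$ is bounded in terms of $d$, $M$ and $\varepsilon$, this proves the theorem.
\end{proof}

The passage to the middle dimensions needs no hypothesis on degrees.

\begin{proposition}\label{prop:middle}
For all $d\ge3$ and $c>0$ there is a constant $c'$ such that every $d$-polytope $P$ with $\Phi(P)\le c\,N(P)$ satisfies $\Phi(P)\le c'f_k(P)$ for all $k$ with $d-3\le2k\le d+1$.
\end{proposition}

\begin{proof}
We first assume that $\Phi(P)\le a\,f_j(P)$ for some $a>0$ and some $j$ with $2j\ge d-1$.
Then at least half of the $j$-faces lie in at most $2a$ flags, and these have at most $2a$ vertices.
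The boundary complex of $P$ embeds into $S^{2j}$.
So Theorem~\ref{thm:GKS} gives $\Phi(P)\le a'f_{j-1}(P)$, where $a'$ depends only on $a$ and $d$.
By polarity, we can pass in the same way from $j$ to $j+1$ whenever $2j\le d-1$.

By assumption, there is an index $j$ with $\Phi(P)\le c\,d\,f_j(P)$.
If $j>k$, we descend to $k$ one step at a time, which is allowed because $2(k+1)\ge d-1$.
If $j<k$, we ascend to $k$, which is allowed because $2(k-1)\le d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:smallFace}]
Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:total} and Proposition~\ref{prop:middle}.
It shows that some face of dimension $\lfloor(d+1)/2\rfloor$ lies in at most $c$ flags, and therefore has at most $c$ vertices.
If $d\ge2k-1$, this face has dimension at least $k$, and each of its $k$-faces has at most $c$ vertices.
\end{proof}

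\end{document}
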